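\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{subroutine}{Subroutine}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Computing the Yolk in Spatial Voting Games\\ without Parametric Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The yolk of a set of voters in the plane is the smallest disk that meets every median line. Gudmundsson and Wong used three-dimensional parametric search to compute it deterministically in near-linear time, exactly in the $\mathcal L_1$ and $\mathcal L_\infty$ metrics and approximately in $\mathcal L_2$. We give an elementary proof of their results, including their theorem for regular $k$-sided polygons, and lower the factor $\log^7 n$ in each running time to $\log^4 n$. The algorithms are deterministic. They use only sorting, binary search and explicit linear programs in three variables.
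\end{abstract}

\section{Introduction}

In a spatial voting game, voters and candidates are points of a policy space, and each voter supports the nearer of two candidates. On a line, a candidate placed at a median voter cannot be defeated~\cite{black}. In the plane there is usually no such position~\cite{plott}. The yolk, the smallest disk meeting all median lines, measures how far the electorate is from having one. It also confines other solution concepts, such as the uncovered set~\cite{mckelvey}.

The algorithms of Tovey~\cite{tovey} and of de Berg, Gudmundsson and Mehr~\cite{bgm} list the median lines through pairs of voters, of which there can be $ne^{\Omega(\sqrt{\log n})}$~\cite{toth}. Gudmundsson and Wong~\cite{gw} avoided this list. Their main theorem finds the smallest regular $k$-sided polygon of a fixed orientation that meets all median lines, in $O(n\log^7 n\cdot\log^4 k)$ time. The proof applies the multidimensional form of Megiddo's parametric search~\cite{megiddo-ps}: a parallel algorithm for sorting tangents is simulated at an unknown point of $\mathbb R^3$, and its comparisons are answered by recursive simulations in lower dimensions.

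Har-Peled and Jones~\cite{hj}, and later Chan, Har-Peled and Jones~\cite{chj}, computed the exact Euclidean yolk of voters in general position in $O(n\log n)$ expected time. They use cuttings together with Chan's framework for implicit LP-type problems. That approach is faster than ours in expectation, but it is randomised, so it does not give the deterministic bounds of~\cite{gw}.

Both approaches leave the constraints on the yolk implicit, and so both need a general framework for optimising over constraints that are never written down. We show that a linear number of constraints suffice, and that they can be written down by a short divide and conquer procedure.

\subsection{Problem Statement}

Let $V$ be a set of $n$ voters in the plane, not necessarily in general position, and let $\nu=\lceil n/2\rceil$. A \emph{median line} has at most $n/2$ voters strictly on either side, or equivalently, at least $\nu$ voters in each of its closed halfplanes. An \emph{$\mathcal L_p$ yolk} is a smallest $\mathcal L_p$ ball that meets every median line. Following~\cite{gw}, we handle the three metrics through regular polygons.

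\begin{definition}
Let $k\ge3$, and let $e_1,\dots,e_k,e_{k+1}=e_1$ be evenly spaced unit vectors in cyclic order. For $c\in\mathbb R^2$ and $r\ge0$, put
\[
P_k(c,r)=\{x\in\mathbb R^2:\ip{x-c}{e_i}\le r\text{ for all }i\}.
\]
The polygon, or the pair $(c,r)$, is \emph{feasible} if $P_k(c,r)$ meets every median line.
\end{definition}

Here $r$ is the inradius. The circumradius, which is the parameter in~\cite{gw}, is $r/\cos(\pi/k)\le 2r$. As in that paper, we count operations on real numbers, and any side of the unit polygon is available in constant time. In running times, $\log x$ stands for $\max(1,\log_2x)$.

\subsection{Our Contributions and Results}

We compute a smallest feasible $P_k(c,r)$ deterministically in $O(n\log^4n\cdot\log^4k)$ time. This gives the $\mathcal L_1$ and $\mathcal L_\infty$ yolks in $O(n\log^4n)$ time, and a $(1+\varepsilon)$-approximate $\mathcal L_2$ yolk in $O(n\log^4n\cdot\log^4\frac1\varepsilon)$ time. The one result we use without proof is that a linear program with three variables and $m$ listed constraints can be solved, or found infeasible, deterministically in $O(m)$ time~\cite{dyer,megiddo-lp}.

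Each corner of the polygon imposes one condition, that a certain line lie above a level in an arrangement of $n$ lines. We replace the level by $O(n)$ points with the same upper convex hull. For a square, a single linear program then finishes the computation.

The closest earlier work on this step is by Matou\v{s}ek~\cite{matousek}, who computes the hull of a level within the same time bound; see also~\cite{ohahn,chj}. We borrow his division into vertical slabs, but not his theorem, whose proof locates the hull on each slab boundary by two nested parametric searches. Our observation is that the hull need not be located. Testing one line against the level is enough to decide what to do with a quarter of the input lines. Pruning by two medians is familiar from~\cite{dyer,megiddo-lp}, and Langerman and Steiger~\cite{ls} used pruning in place of parametric search for the Tukey median.

Section~\ref{sec:levels} restates feasibility in terms of levels. Section~\ref{sec:split} replaces a level by points, assuming two subroutines, and this settles the problem for constant $k$. Section~\ref{sec:grid} makes the dependence on $k$ polylogarithmic. Sections~\ref{sec:sub1} and~\ref{sec:sub2} supply the subroutines, and Section~\ref{sec:yolk} deduces the results for the three metrics.

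\section{Median Lines and Levels}
\label{sec:levels}

We identify a non-vertical line with an affine function of a variable $t$.

\begin{definition}
A \emph{slab} $(I,L,j)$ consists of a closed interval $I$, a list $L$ of lines, and an integer \emph{rank} $j\ge1$. Its \emph{level} $\lambda(t)$ is the $j$-th largest of the values $\ell(t)$, $\ell\in L$, or $-\infty$ if $|L|<j$. A line $g$ \emph{clears} the slab if $g\ge\lambda$ on $I$. Equivalently, at every $t\in I$, fewer than $j$ lines of $L$ are strictly above $g$.
\end{definition}

Let $u_i(t)=(1-t)e_i+te_{i+1}$. Each voter $p$ gives a line $t\mapsto\ip{p}{u_i(t)}$, and we write $L_i$ for the list of these $n$ lines. The next lemma is a dual form of the halfplane counting criterion of~\cite{gw}.

\begin{lemma}
\label{lem:levels}
The pair $(c,r)$ is feasible if and only if, for every $i$, the line $g_i(t)=\ip{c}{u_i(t)}+r$ clears the slab $([0,1],L_i,\nu)$.
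\end{lemma}

\begin{proof}
For $u\ne0$, let $M(u)$ be the $\nu$-th largest of the values $\ip pu$, $p\in V$, and let $\sigma(u)$ be the maximum of $\ip xu$ over $P_k(c,r)$. The line $\ip xu=s$ is a median line exactly when $s\in[-M(-u),M(u)]$, and this interval is nonempty because $2\nu\le n+1$. The same line meets the polygon exactly when $s\in[-\sigma(-u),\sigma(u)]$. So feasibility means that $\sigma(u)\ge M(u)$ for all $u\neq0$.

By scaling, it is enough to consider the vectors $u_i(t)$ with $t\in[0,1]$. Now $M(u_i(t))$ is the level of the $i$-th slab, and $\sigma(u_i(t))=g_i(t)$, with the maximum attained at the corner between sides $i$ and $i+1$.
\end{proof}

\section{Splitting Algorithm}
\label{sec:split}

In this section we split a slab into smaller slabs until every level is a line segment. The first subroutine lets us do so without making many copies of any line.

\begin{subroutine}
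\label{sub:label}
Given a slab $([a,b],L,j)$ with $m\ge j$ lines and level $\lambda$, and given $\tau\in(a,b)$, assign to each $\ell\in L$ one of the following labels that is true of it, in $O(m\log^2m)$ total time.
\begin{itemize}
\item \emph{Left-high:} $\ell>\lambda$ on $[a,\tau]$.
\item \emph{Right-high:} $\ell>\lambda$ on $[\tau,b]$.
\item \emph{Low:} $\ell(\tau)\le g(\tau)$ for every line $g$ that clears the slab.
\end{itemize}
\end{subroutine}

The second subroutine chooses where to split. Two lines \emph{cross} in an interval if their difference is positive at one end and negative at the other.

\begin{subroutine}
\label{sub:pivot}
Given an interval $[a,b]$ and disjoint nonempty lists $A_1,B_1,A_2,B_2,\dots$ of $m$ lines in total, such that no two lines of the same $B_i$ cross in $[a,b]$, count the number $W$ of pairs in $\bigcup_iA_i\times B_i$ that cross in $[a,b]$. If $W>0$, find $\tau\in(a,b)$ such that at most $3W/4$ of these pairs cross in each of $[a,\tau]$ and $[\tau,b]$. The time allowed is $O(m\log m)$.
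\end{subroutine}

\begin{theorem}
\label{thm:points}
Given a slab with $n$ lines, one can compute in $O(n\log^4n)$ time a set $Q$ of at most $6n$ points, such that a line clears the slab if and only if it passes on or above every point of $Q$.
\end{theorem}

\begin{proof}
We describe a single split, then bound the total size of the slabs, and then schedule the splits. We may assume that the rank is at most $n$, as otherwise $Q=\emptyset$ will do.

\emph{A split.} We keep a collection of slabs, initially just the input, and a set of \emph{marks}, initially empty. Each mark is a point placed on a particular input line. The invariant is that a line clears the input if and only if it clears all current slabs and passes on or above all marks. A current slab with interval $[a,b]$ is split at $\tau$ as follows.
\begin{enumerate}
\item Run Subroutine~\ref{sub:label}, and place the mark $(\tau,\ell(\tau))$ on each low line $\ell$.
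\item Replace the slab by two copies, with intervals $[a,\tau]$ and $[\tau,b]$. Delete the left-high lines from the left copy and the right-high lines from the right copy. Each deletion lowers the rank of that copy by one.
\item From each copy, delete every line that has two marks whose $t$-coordinates enclose the copy's interval, endpoints allowed. The rank is unchanged. Discard any copy with fewer lines than its rank.
\end{enumerate}
Step~1 preserves the invariant by the meaning of ``low''. Step~2 deletes only lines strictly above the level, so the level is unchanged and the rank stays positive. In Step~3, a line $g$ that passes on or above two marks of $\ell$ satisfies $g\ge\ell$ between them, so $\ell$ has no bearing on whether $g$ clears the copy. A discarded copy is cleared by every line.

\emph{Each line belongs to at most two slabs.} A line passes to both copies only if it is labelled low. Until this first happens, it belongs to at most one slab. Afterwards it belongs to at most one slab to the left of all its marks, at most one to the right of all its marks, and no other. Indeed, suppose that it is labelled low again, say in the right one of these slabs, with interval $[a,b]$. It has an old mark at some $t\le a$ and a new mark at $\tau$. Step~3 therefore deletes it from $[a,\tau]$, while $[\tau,b]$ is again to the right of all its marks. The left side is symmetric.

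Hence the lists have total length at most $2n$, and there are at most $2n$ slabs. We store only the leftmost and rightmost marks of each line, since they imply the others. A \emph{round}, in which every slab is split at most once, then takes $O(n\log^2n)$ time.

\emph{The schedule.} Number the input lines $0,\dots,n-1$, and let an \emph{$h$-block} consist of the lines $i$ with a common value of $\lfloor i/2^h\rfloor$, as in merge sort. For $h=1,\dots,\lceil\log_2n\rceil$, stage $h$ ensures that no slab has two lines of the same $h$-block that cross in its interval. At the start of the stage this holds for $(h-1)$-blocks, and splitting cannot undo it. So in each slab we may call Subroutine~\ref{sub:pivot}, where $A_i$ and $B_i$ are the slab's lines in the two halves of an $h$-block, omitting blocks for which either list is empty. We split at $\tau$ if $W>0$. Each such round multiplies the largest $W$ by at most $3/4$. As $W\le n^2$, a stage needs $O(\log n)$ rounds. In all there are $O(\log^2n)$ rounds, which take $O(n\log^4n)$ time.

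After the last stage no two lines of a slab cross in its interval, so each level is a line segment. Let $Q$ consist of the at most $4n$ endpoints of these segments and the at most $2n$ stored marks. The invariant shows that $Q$ is as required.
\end{proof}

\begin{lemma}
\label{lem:small}
A smallest feasible $P_k(c,r)$ can be computed in $O(kn\log^4n)$ time.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:points} to each slab of Lemma~\ref{lem:levels}. A point $(t,y)$ returned for the $i$-th slab gives the constraint $\ip{c}{u_i(t)}+r\ge y$, which is linear in $(c,r)$. Minimise $r\ge0$ subject to these $O(kn)$ constraints.
\end{proof}

\section{Grid Search}
\label{sec:grid}

Lemma~\ref{lem:small} is all that the $\mathcal L_1$ and $\mathcal L_\infty$ yolks require. For large $k$, we use the fact that once the polygon is known approximately, each voter needs attention at only a few corners.

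\begin{lemma}
\label{lem:cube}
Let $C$ be a closed axis-parallel cube of side $\delta=1/k^2$ in $(c,r)$-space, on which $r\ge1/2$. In $O(n\log^4n+n\log k)$ time one can find a feasible point of $C$ with least $r$, or report that there is none.
\end{lemma}

\begin{proof}
Translate the plane so that $C$ is centered at $(0,r_0)$, and put $r^\pm=r_0\pm2\delta$. Since $|u_i(t)|\le1$ on $[0,1]$, every $(c,r)\in C$ satisfies $r^-\le g_i\le r^+$ there. Call a line of $L_i$ \emph{above} if it exceeds $r^+$ throughout $[0,1]$, \emph{below} if it is at most $r^-$ throughout $[0,1]$, and \emph{active} otherwise. From $r^+\ge1/2$ and $\sin(\pi/k)\ge2/k$ we get
\begin{equation}
\label{eq:gap}
r^-\ge(1-8\delta)\,r^+>0,
\qquad
\cos\tfrac{2\pi}k=1-2\sin^2\tfrac\pi k\le1-8\delta.
\end{equation}

We claim that at most six of the $k$ lines of a voter $p$ are active. Its line in $L_i$ runs from height $d_i=\ip p{e_i}$ to height $d_{i+1}$. If $p=0$, all its lines are below. Otherwise divide the vectors $e_i$ into two chains, running clockwise and anticlockwise from the direction of $p$ to that of $-p$. Along a chain, the angle $\alpha\in[0,\pi]$ between $p$ and $e_i$ grows in steps of $2\pi/k$, so $d_i=|p|\cos\alpha$ decreases. Moreover $\cos(\alpha+\frac{2\pi}k)\le\cos\alpha\cos\frac{2\pi}k$, so by~\eqref{eq:gap} a value in $(r^-,r^+]$ can only be followed by one that is at most $r^-$. Thus each chain gives at most two active lines, and the two places where the chains join give at most two more. This proves the claim. The indices at which $p$'s line is above form a cyclic interval. Binary searches find the chains, this interval and the active indices in $O(\log k)$ time.

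Let $n_i$ be the number of above lines in $L_i$, and let $L_i'$ list the active ones. By Lemma~\ref{lem:levels}, a point of $C$ is feasible if and only if, for all $i$, we have $n_i<\nu$ and $g_i$ clears $([0,1],L_i',\nu-n_i)$. Sort and scan the $O(n)$ interval endpoints and active indices. This yields $\max_in_i$, and every nonempty $L_i'$ together with its $n_i$. If $\max_in_i\ge\nu$, no point of $C$ is feasible. Otherwise apply Theorem~\ref{thm:points} to the slabs with $L_i'$ nonempty, which have at most $6n$ lines in total. Minimise $r$ over $C$ subject to the resulting $O(n)$ linear constraints.
\end{proof}

\begin{theorem}
\label{thm:main}
For any $n$ voters in the plane and any $k\ge3$, a smallest polygon $P_k(c,r)$ meeting all median lines can be computed deterministically in $O(n\log^4n\cdot\log^4k)$ time.
\end{theorem}

\begin{proof}
Let $f(c)$ be the least $r$ for which $(c,r)$ is feasible. By Lemma~\ref{lem:levels}, $f$ is a supremum of affine functions of $c$, so it is convex. We confine its minimum to a grid of cubes and then search the grid.

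Use Lemma~\ref{lem:small} to find a smallest feasible axis-parallel square. If it is a single point, we are done. Otherwise translate and scale so that it is $[-1,1]^2$. The polygon $P_k(c,r)$ lies in an axis-parallel square of inradius $2r$, and it contains $[-1,1]^2$ once $r\ge|c|+\sqrt2$. Therefore
\[
\tfrac12\le f(c)\le|c|+\sqrt2 .
\]
In particular, an optimal polygon has circumradius at most $2f(0)<3$. It meets a vertical and a horizontal median line, both of which meet $[-1,1]^2$, so its center lies in $[-4,4]^2$. On this square $f<8$. Divide $[-4,4]^2\times[\frac12,\frac{17}2]$, implicitly, into cubes of side $1/k^2$, with $8k^2$ cubes along each axis.

Consider one grid square $S$ in the $c$-plane. A cube over $S$ contains a feasible point exactly when its top is at height at least $\min_Sf$. A binary search for the lowest such cube therefore minimises $f$ over $S$, with $O(\log k)$ calls to Lemma~\ref{lem:cube}.

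Next, let $\varphi$ be a continuous convex function on an interval cut into equal closed pieces, and let $\mu_i$ be its minimum on the $i$-th piece. If $\mu_i\le\mu_{i+1}$, then the first $i$ pieces contain a minimiser of $\varphi$. For otherwise $\varphi$ would decrease strictly until some point beyond the $i$-th piece, giving $\mu_{i+1}<\mu_i$. Symmetrically, if $\mu_i\ge\mu_{i+1}$, then the remaining pieces contain a minimiser. So binary search minimises $\varphi$ using logarithmically many of the $\mu_i$.

Minimising a convex function over an interval in one variable leaves a convex function of the other. For a grid column $X\times[-4,4]$, we may thus take $\varphi(y)=\min_{x\in X}f(x,y)$, and minimise $f$ over the column by examining $O(\log k)$ squares. Taking $\varphi(x)=\min_{|y|\le4}f(x,y)$, we minimise $f$ by examining $O(\log k)$ columns. In total we call Lemma~\ref{lem:cube} $O(\log^3k)$ times.
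\end{proof}

\section{Subroutine 1}
\label{sec:sub1}

To label the lines, we test a line of median height and median slope on both sides of $\tau$. Every outcome of the test labels at least a quarter of them; see Figure~\ref{fig:labels}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.7cm]
\fill[blue!12] (-3,0) rectangle (0,1.6);
\fill[red!12] (0,0) rectangle (3,1.6);
\fill[black!8] (-3,-1.6) rectangle (3,0);
\draw (-3,0)--(3,0) (0,0)--(0,1.6);
\fill (0,0) circle (2pt) node[below] {$z$};
\node at (-1.5,0.8) {left-high};
\node at (1.5,0.8) {right-high};
\node at (0,-1.1) {low};
\draw[->] (-3.2,-1.8)--(3.3,-1.8) node[right] {slope};
\draw[->] (-3.2,-1.8)--(-3.2,1.9) node[above] {height at $\tau$};
\end{tikzpicture}
\caption{Testing $z$ labels all the lines in one of these three regions.}
\label{fig:labels}
\end{figure}

\begin{lemma}
Subroutine~\ref{sub:label} can be carried out in $O(m\log^2m)$ time.
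\end{lemma}

\begin{proof}
A line $z$ satisfies $z>\lambda$ on a closed interval exactly when, at each point of the interval, fewer than $j$ lines of $L$ are on or above $z$. Each line is on or above $z$ on a closed subinterval, possibly empty. So we can test this condition in $O(m\log m)$ time by sorting the endpoints of the subintervals.

Let $U$ be the list of lines not yet labelled. Let $y$ be a median of their heights at $\tau$, and let $s$ be a median slope of those with height at least $y$. Test $z(t)=y+s(t-\tau)$ on $[a,\tau]$ and on $[\tau,b]$, and use the first case that applies.
\begin{itemize}
\item Suppose $z>\lambda$ on $[a,\tau]$. A line with height at least $y$ and slope at most $s$ is on or above $z$ there, so it is left-high.
\item Suppose $z>\lambda$ on $[\tau,b]$. Likewise, a line with height at least $y$ and slope at least $s$ is right-high.
\item Otherwise $z\le\lambda$ at some $t_1\in[a,\tau]$ and at some $t_2\in[\tau,b]$. A line $g$ that clears the slab has $g\ge z$ at $t_1$ and $t_2$, and hence at $\tau$. So every line with height at most $y$ is low.
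\end{itemize}
Each case labels at least $|U|/4$ lines of $U$, so $O(\log m)$ repetitions label them all.
\end{proof}

\section{Subroutine 2}
\label{sec:sub2}

The splitting point is a weighted median of medians, a standard device for selection from sorted lists~\cite{jm}. Organising the crossings of lines by a sorting algorithm, as our schedule does, is also an old idea~\cite{megiddo-ps,csss}.

\begin{lemma}
Subroutine~\ref{sub:pivot} can be carried out in $O(m\log m)$ time.
\end{lemma}

\begin{proof}
The lines of $B_i$ keep one vertical order throughout $[a,b]$, which we find by sorting at the midpoint. A line $\ell\in A_i$ crosses those that lie strictly between its positions in this order at $a$ and at $b$. They are consecutive, and $\ell$ meets them in order or in reverse order. So binary search gives their number $w_\ell$ and, if $w_\ell>0$, a median $t_\ell$ of the $t$-coordinates of these crossings.

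We have $W=\sum_\ell w_\ell$. If $W>0$, sort the values $t_\ell$ and choose $\tau$ among them so that the lines with $t_\ell\le\tau$, and also those with $t_\ell\ge\tau$, have total weight at least $W/2$. Then at least $W/4$ pairs meet at or to the left of $\tau$, and these do not cross in $[\tau,b]$. Symmetrically, at least $W/4$ pairs do not cross in $[a,\tau]$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:points} and~\ref{thm:main}.

\section{The Yolk in $\mathcal L_1$, $\mathcal L_2$ and $\mathcal L_\infty$}
\label{sec:yolk}

We pass from polygons to yolks in the same way as~\cite{gw}.

\begin{theorem}
The $\mathcal L_1$ and $\mathcal L_\infty$ yolks of $n$ voters in the plane can be computed deterministically in $O(n\log^4n)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:small} with $k=4$, taking the $e_i$ along the diagonals for $\mathcal L_1$ and along the axes for $\mathcal L_\infty$.
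\end{proof}

\begin{theorem}
For any $\varepsilon>0$, a disk that meets all median lines, with radius at most $1+\varepsilon$ times that of the $\mathcal L_2$ yolk, can be computed deterministically in $O(n\log^4n\cdot\log^4\frac1\varepsilon)$ time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=\lceil4(1+1/\varepsilon)\rceil$, and return the disk circumscribed about the resulting polygon $P_k(c,r)$. It meets all median lines because the polygon does. If the yolk has center $c^*$ and radius $r^*$, then $P_k(c^*,r^*)$ contains it and is feasible, so $r\le r^*$. Finally, $\cos(\pi/k)\ge1-\pi/k\ge1/(1+\varepsilon)$, so the radius returned is $r/\cos(\pi/k)\le(1+\varepsilon)r^*$.
\end{proof}

\section{Concluding Remarks}

We have not tried to minimise the logarithmic factors. For example, splitting each slab at an exact median of all its crossings would reduce the number of rounds in Theorem~\ref{thm:points} to $O(\log n)$, at the price of replacing Subroutine~\ref{sub:pivot} by a slope selection algorithm~\cite{csss}.

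Our argument does not give the exact $\mathcal L_2$ yolk. Step~3 of a split uses the fact that a line above two marks is above the segment joining them. A disk corresponds to a convex curve instead of a line, and such a curve may dip between the marks. It would be interesting to find an equally elementary deterministic counterpart of the exact algorithm in~\cite{hj,chj}.

\end{document}
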